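\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\hh}{\widehat{h}^0}
\newcommand{\Lb}{\overline{\mathscr L}{}}
\newcommand{\sbullet}{{\scriptscriptstyle\bullet}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Hilbert--Samuel functions and sums of exponents]{Explicit upper bounds for Hilbert--Samuel functions by counting sums of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huayi Chen's explicit upper bounds for the geometric and arithmetic Hilbert--Samuel functions. It rests on an elementary inequality for the iterated sums of a finite subset of $\mathbb Z^d$, and it lowers the arithmetic error term from $O(n^d\ln n)$ to $O(n^d)$.
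\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a line bundle $L$ on an integral projective scheme $X$ of dimension $d\ge1$ over a field $k$. The growth of its Hilbert--Samuel function $n\mapsto h^0(L^{\otimes n})$ is measured by the volume
\[\vol(L)=\limsup_{n\to+\infty}\frac{h^0(L^{\otimes n})}{n^d/d!}.\]
The same formula, with $\dim_kV_n$ in the numerator, defines the volume of a graded linear series of $L$, that is, of a graded subalgebra $V_\sbullet$ of $\bigoplus_{n\ge0}H^0(X,L^{\otimes n})$. Upper bounds for $h^0(L^{\otimes n})$ that hold for each $n$ were found by Nesterenko \cite{Nes} and Chardin \cite{Cha} for very ample $L$, and by Koll\'ar and Matsusaka \cite{KM} for semiample $L$.

In the arithmetic setting, $X$ is replaced by a projective arithmetic variety $\mathscr X$. This is an integral scheme of dimension $d+1$, projective and flat over the ring of integers $\mathcal O_K$ of a number field $K$. A hermitian line bundle $\Lb$ on $\mathscr X$ is a line bundle with a continuous, conjugation invariant metric over $\mathscr X(\mathbb C)$. A global section is \emph{effective} if its sup norm is at most $1$, and $\hh(\Lb)$ is the logarithm of the number of effective sections. Following Moriwaki \cite{Mor}, one puts
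\[\hvol(\Lb)=\limsup_{n\to+\infty}\frac{\hh(\Lb^{\otimes n})}{n^{d+1}/(d+1)!}\]
and calls $\Lb$ \emph{big} when this number is positive.

Yuan and Zhang \cite{YZ1} bounded $\hh(\Lb)$ explicitly in terms of $\hvol(\Lb)$ on arithmetic surfaces. In arbitrary dimension such bounds are due to Chen \cite{Chen} and, independently, to Yuan and Zhang \cite{YZ2}. Our purpose is to give an elementary proof of Chen's main theorem, in the following sharper form.

\begin{theo}\label{Thm:main}
Let $\mathscr X$ be a projective arithmetic variety of dimension $d+1$ over $\mathcal O_K$. Formula \eqref{Equ:eta} below attaches to every hermitian line bundle $\Lb$ on $\mathscr X$ a number $\widehat\eta(\Lb)\in[0,+\infty)$ such that:
\begin{enumerate}[\rm(a)]
\item $\widehat\eta(\Lb)\le\widehat\eta(\Lb')$ whenever $\Lb^\vee\otimes\Lb'$ has a non-zero effective section;
\item $\displaystyle\hh(\Lb)\le\frac{\hvol(\Lb)}{(d+1)!}+\widehat\eta(\Lb)$;
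\item $\widehat\eta(\Lb^{\otimes n})\le n^d\,\widehat\eta(\Lb)$ for all $n\ge1$.
\end{enumerate}
Consequently the function
\[\widehat\varepsilon(\Lb)=\widehat\eta(\Lb)+\frac{[K:\mathbb Q]}{d!}\vol(\mathscr L_K)\ln\big(1+\vol(\mathscr L_K)\big)\]
also satisfies {\rm(a)} and {\rm(b)}, and
\begin{equation}\label{Equ:chen}
\widehat\varepsilon(\Lb^{\otimes n})=[K:\mathbb Q]\frac{\vol(\mathscr L_K)}{(d-1)!}\,n^d\ln n+O(n^d).
\end{equation}
\end{theo}

For big $\Lb$, the existence of an explicit function with the properties of $\widehat\varepsilon$ is \cite[Th\'eor\`eme 1.1]{Chen}. The second summand of $\widehat\varepsilon$ serves only to recover that statement literally. By (c), the term of order $n^d\ln n$ in the bounds of \cite{Chen} and \cite[Theorem 1.3]{YZ2} can be dropped. Our error term is
\begin{equation}\label{Equ:eta}
\widehat\eta(\Lb)=\delta\mu\big((\tau+1)^d-\tau^d\big)+\delta(\tau+1)^d\ln4.
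\end{equation}
Here $\delta$ is the degree over $\mathbb Q$ of a fixed regular closed point of the generic fibre. The number $\tau$ measures how much sections can vanish at this point (Definition \ref{Def:tau}). The number $\mu$ is the positive part of the asymptotic maximal slope (Definition \ref{Def:mu}), which also occurs in Chen's error term. As in \cite{Chen}, no positivity is required of the metric, and the invariants are birational (Remark \ref{Rem:bir}). The auxiliary data differ from those of \cite{Chen,YZ2}, and we do not compare the three error terms for an individual $\Lb$.

We follow Chen in filtering the sections by their norms and integrating a geometric estimate along the filtration. That estimate also gives his geometric bound \cite[Th\'eor\`eme 1.2]{Chen}, by one argument in all characteristics.

\begin{theo}\label{Thm:geom}
Let $X$ be an integral projective scheme of dimension\footnote{We assume $d\ge1$ throughout. For $d=0$ this theorem holds with $\varepsilon=0$, because multiplication by powers of a non-zero element of $V_1$ embeds $V_1$ in every $V_n$, $n\ge1$.} $d$ over a field $k$. Formula \eqref{Equ:eps} attaches to every graded linear series $V_\sbullet$ on $X$ a number $\varepsilon(V_\sbullet)\in[0,+\infty)$ such that:
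\begin{enumerate}[\rm(a)]
\item $\varepsilon(V_\sbullet)\le\varepsilon(W_\sbullet)$ whenever $V_\sbullet$, $W_\sbullet$ are series of $L$, $L'$ and some non-zero section $u$ of $L^\vee\otimes L'$ satisfies $u^nV_n\subset W_n$ for all $n\ge1$;
\item $\displaystyle\dim_kV_1\le\frac{\vol(V_\sbullet)}{d!}+\varepsilon(V_\sbullet)$;
\item $\varepsilon(V_\sbullet^{(n)})\le n^{d-1}\varepsilon(V_\sbullet)$ for all $n\ge1$, where $V^{(n)}_\sbullet=\bigoplus_{m\ge0}V_{nm}$.
\end{enumerate}
\end{theo}

In \cite{Chen} the series is assumed to contain an ample divisor. A bound for general series of subfinite type was later obtained by Chen and Ikoma \cite{CI}.

Chen proves the geometric bound by writing a modification of $X$ as a tower of fibrations over curves. He then uses Harder--Narasimhan filtrations, the Narasimhan--Seshadri theorem (or a Siegel lemma in positive characteristic), and the Fujita approximation and volume formula of \cite{BC}. Our starting point is that (b) is a \emph{lower} bound for a volume. To prove it, one only has to exhibit enough sections in high degree, and products of sections of degree one suffice. We count them by their leading exponents at a point.

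Leading exponents are the basic tool of the theory of Okounkov bodies \cite{Oko,LM,KK}, which Cutkosky \cite{Cut} extended to non-rational points. The introduction of \cite{Chen} considers this theory and sets it aside, because the error in counting lattice points depends on the boundary of a body that varies along the filtration. (Estimates that are uniform over convex sub-bodies have since been given in \cite[\S4.6]{JRT}.) Here no convex body is formed. The error depends only on a cube containing the exponents of degree one, and the same cube serves for the whole filtration. Integration then gives \cite[Th\'eor\`eme 1.3]{Chen}, without the bigness assumption.

\begin{theo}\label{Thm:minima}
Let $\mathscr X$ be as in Theorem \ref{Thm:main}. For every hermitian line bundle $\Lb$ on $\mathscr X$, the number $\widehat\epsilon(\Lb)=\delta\mu\big((\tau+1)^d-\tau^d\big)$ satisfies:
\begin{enumerate}[\rm(a)]
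\item $\widehat\epsilon(\Lb)\le\widehat\epsilon(\Lb')$ whenever $\Lb^\vee\otimes\Lb'$ has a non-zero effective section;
\item if the $\lambda_i$ are the logarithmic minima of $(H^0(\mathscr X,\mathscr L),\|.\|_{\sup})$, then
\[\sum_i\max(\lambda_i,0)\le\frac{\hvol(\Lb)}{(d+1)!}+\widehat\epsilon(\Lb);\]
\item $\widehat\epsilon(\Lb^{\otimes n})\le n^d\,\widehat\epsilon(\Lb)$ for all $n\ge1$.
\end{enumerate}
\end{theo}

Equality can occur in Theorems \ref{Thm:geom}(b) and \ref{Thm:minima}(b) in every dimension (Remark \ref{Rem:sharp}). To pass from the minima to $\hh$ we use a dyadic variant of an argument of Henk \cite{Henk}, where \cite{Chen} uses the theorems of Minkowski and Blichfeldt. This is the step that removes the logarithm.

The proof of Yuan and Zhang \cite{YZ2} proceeds by fibrations and repeated blow-ups of base loci. It reaches big hermitian line bundles through arithmetic Fujita approximation and the differentiability of $\hvol$. It also yields refinements of Clifford type, which we do not consider. The proof below needs none of these tools, nor even the fact that the volumes are limits. Beyond basic commutative algebra, it uses degrees of divisors and Weil heights, only to see that $\tau$ and $\mu$ are finite, and the homogeneity of $\vol$, only to obtain \eqref{Equ:chen}.

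Section \ref{Sec:sums} contains the inequality on sums of finite sets. Section \ref{Sec:exp} recalls leading exponents, and Section \ref{Sec:geom} proves the geometric estimate. Section \ref{Sec:lattices} compares $\hh$ with the minima of a lattice. The two arithmetic theorems are proved in Section \ref{Sec:arith}.

\section{Iterated sums of a finite set}\label{Sec:sums}

For $A\subset\mathbb Z^d$ and $n\ge1$, let $n*A$ be the set of sums of $n$ elements of $A$, repetitions allowed. Put $P_0=0$ and, for $d\ge1$,
\begin{equation}\label{Equ:P}
P_d(a)=(a+1)^d-a^d=(a+1)^{d-1}+aP_{d-1}(a).
\end{equation}
This polynomial has degree $d-1$ and non-negative coefficients. It is therefore non-decreasing on $[0,+\infty)$, where it satisfies $P_d(na)\le n^{d-1}P_d(a)$ for $n\ge1$.

The next lemma is an $n$-fold analogue of an inequality of Green and Tao \cite[Theorem 2.1]{GT}. They use the Brunn--Minkowski inequality and the compressions of Freiman and Bollob\'as--Leader \cite{BL}. We use a slicing induction, which can be seen as a combinatorial counterpart of the inductions in \cite{Chen,YZ2}.

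\begin{lemm}\label{Lem:sums}
Let $d\ge0$ and $n\ge1$ be integers, and let $a\ge0$ be real. Every set $A\subset\mathbb Z^d\cap[0,a]^d$ satisfies
\[\#(n*A)\ge n^d\big(\#A-P_d(a)\big).\]
\end{lemm}

\begin{proof}
Replacing $a$ by $\lfloor a\rfloor$, we may assume that $a$ is an integer. We use induction on $d$. For $d=0$ we have $n*A=A$, so let $d\ge1$. For a finite set $B\subset\mathbb Z^d$ and an integer $j\ge0$, let $B_j$ be the set of $y\in\mathbb Z^{d-1}$ such that $B$ has more than $j$ points on the line $\{y\}\times\mathbb Z$. Then $\#B=\sum_{j\ge0}\#B_j$.

If $n$ finite subsets of $\mathbb Z$ each have more than $j$ elements, their sum has more than $nj$ elements. Indeed, start from the sum of the least elements, and raise one term at a time to the next element of its set. It follows that
\[n*(A_j)\subset(n*A)_i\qquad\text{for }0\le i\le nj.\]
For each $j\in\{1,\dots,a\}$, use this inclusion for the $n$ indices $i$ with $n(j-1)<i\le nj$. The induction hypothesis gives
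\[\#(n*A)\ge n\sum_{j=1}^a\#\big(n*(A_j)\big)\ge n^d\sum_{j=1}^a\big(\#A_j-P_{d-1}(a)\big).\]
As $A_j$ is empty for $j>a$, the last sum equals $\#A-\#A_0-aP_{d-1}(a)$. Since $\#A_0\le(a+1)^{d-1}$, we conclude by \eqref{Equ:P}.
\end{proof}

\section{Leading exponents}\label{Sec:exp}

Let $X$ be an integral projective scheme of dimension $d\ge1$ over a field $k$. Its regular locus is open and non-empty. Fix a closed point $x$ in this locus and a regular system of parameters $z_1,\dots,z_d$ of $\mathcal O_{X,x}$. Let $\kappa$ be the residue field of $x$, and put $\delta=[\kappa:k]$. The associated graded ring of $\mathcal O_{X,x}$ is the polynomial ring $\kappa[z_1,\dots,z_d]$.

Order $\mathbb N^d$ first by total degree and then lexicographically. A non-zero $f\in\mathcal O_{X,x}$ has an initial form, which is a non-zero homogeneous polynomial of degree $\ord_x(f)$. Let $\nu(f)=(\nu_1(f),\dots,\nu_d(f))$ be the least exponent occurring in this form. Initial forms multiply and the order is translation invariant, so
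\begin{equation}\label{Equ:add}
\nu(fg)=\nu(f)+\nu(g).
\end{equation}

For $\alpha\in\mathbb N^d$, let $I_{\ge\alpha}$ consist of $0$ and the $f$ with $\nu(f)\ge\alpha$, and define $I_{>\alpha}$ likewise. Taking the coefficient of $z^\alpha$ is a $k$-linear map $I_{\ge\alpha}\to\kappa$ with kernel $I_{>\alpha}$. For a finite-dimensional $k$-subspace $V$ of $\mathcal O_{X,x}$, put
\[m_\alpha(V)=\dim_k\,(V\cap I_{\ge\alpha})/(V\cap I_{>\alpha}).\]
This number is non-zero exactly when $\alpha\in\nu(V\setminus\{0\})$, and we have
\begin{equation}\label{Equ:leaves}
m_\alpha(V)\le\delta,\qquad\sum_\alpha m_\alpha(V)=\dim_kV.
\end{equation}

Let $L$ be a line bundle on $X$. Since $X$ is integral, a generator of $L$ at $x$ embeds all the spaces $H^0(X,L^{\otimes n})$ in $\mathcal O_{X,x}$, compatibly with products. This defines $\nu(s)$ for non-zero sections $s$. The choice of generator does not matter, because $\nu$ vanishes on units.

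\begin{defi}\label{Def:tau}
For a graded linear series $V_\sbullet$ of $L$, put
\[\tau(V_\sbullet)=\sup\Big(\{0\}\cup\big\{\nu_i(s)/n\;:\;1\le i\le d,\ n\ge1,\ s\in V_n\setminus\{0\}\big\}\Big).\]
For the complete series of $L$ we write $\tau(L)$.
\end{defi}

This number is finite, for the usual reason. Let $b:Y\to X$ be the blow-up of $x$, with exceptional divisor $D$, and let $H$ be ample on $Y$. For a non-zero section $s$ of $L^{\otimes n}$, the divisor $b^*\mathrm{div}(s)-\ord_x(s)D$ is effective. As $(D\cdot H^{d-1})>0$, we get
\[\frac{\nu_i(s)}n\le\frac{\ord_x(s)}n\le\frac{(b^*L\cdot H^{d-1})}{(D\cdot H^{d-1})}.\]

\section{Explicit estimate of the geometric Hilbert--Samuel function}\label{Sec:geom}

We keep the notation of Section \ref{Sec:exp}. For a $k$-subspace $V$ of $\mathcal O_{X,x}$, let $V^n$ be the span of the products of $n$ elements of $V$.

\begin{prop}\label{Pro:powers}
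Let $a\ge0$, and let $V\subset\mathcal O_{X,x}$ be a finite-dimensional $k$-subspace with $\nu(V\setminus\{0\})\subset[0,a]^d$. Then $\dim_kV\le\delta(a+1)^d$, and for all $n\ge1$,
\begin{equation}\label{Equ:powers}
\dim_kV^{n+1}\ge n^d\big(\dim_kV-\delta P_d(a)\big).
\end{equation}
\end{prop}

\begin{proof}
We may assume $V\ne0$. Put $A=\nu(V\setminus\{0\})$, and choose $\alpha\in A$ for which $m=m_\alpha(V)$ is largest. By \eqref{Equ:leaves} we have $m\le\delta$ and $\dim_kV\le m\,\#A$. This gives the first assertion.

Every $\beta\in n*A$ is of the form $\nu(f)$, where $f$ is a product of $n$ non-zero elements of $V$. By \eqref{Equ:add} we have $m_{\alpha+\beta}(V^{n+1})\ge m_{\alpha+\beta}(fV)=m$. Summing over $\beta$ and applying Lemma \ref{Lem:sums}, we obtain
\[\dim_kV^{n+1}\ge m\,\#(n*A)\ge n^d\big(m\,\#A-mP_d(a)\big)\ge n^d\big(\dim_kV-\delta P_d(a)\big).\qedhere\]
\end{proof}

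\begin{proof}[Proof of Theorem \ref{Thm:geom}]
Define
\begin{equation}\label{Equ:eps}
\varepsilon(V_\sbullet)=\delta\,P_d(\tau(V_\sbullet)).
\end{equation}
In the situation of (a), we have $\nu_i(u^ns)\ge\nu_i(s)$ for non-zero $s\in V_n$, so $\tau(V_\sbullet)\le\tau(W_\sbullet)$. By definition we also have $\tau(V^{(n)}_\sbullet)\le n\tau(V_\sbullet)$. Thus (a) and (c) follow from the properties of $P_d$. For (b), apply \eqref{Equ:powers} to $V=V_1$ and $a=\tau(V_\sbullet)$. Since $(V_1)^{n+1}\subset V_{n+1}$, we get
\[\dim_kV_{n+1}\ge n^d\big(\dim_kV_1-\varepsilon(V_\sbullet)\big).\]
Divide by $(n+1)^d$ and take the upper limit.
\end{proof}

\section{Normed lattices}\label{Sec:lattices}

A normed lattice $\overline M$ is a free $\mathbb Z$-module $M$ of finite rank $r$ with a norm on $M\otimes\mathbb R$. We write $\hh(\overline M)=\ln\#\{s\in M:\|s\|\le1\}$. The filtration by minima and the logarithmic minima $\lambda_1\ge\dots\ge\lambda_r$ are given by
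\[\mathcal F^t(\overline M)=\mathrm{Vect}_{\mathbb Q}\{s\in M:\|s\|\le\mathrm e^{-t}\},\qquad\lambda_i=\sup\{t:\dim_{\mathbb Q}\mathcal F^t(\overline M)\ge i\}.\]
We put
\[\sigma(\overline M)=\sum_{i=1}^r\max(\lambda_i,0)=\int_0^{+\infty}\dim_{\mathbb Q}\mathcal F^t(\overline M)\,\mathrm dt.\]
The lower bound in the next lemma is classical. The upper bound is a variant of \cite[Theorem 1.5]{Henk}, which is also proved by sorting points into residue classes.

\begin{lemm}\label{Lem:lattice}
With the convention $0\ln0=0$, one has
\[\sigma(\overline M)-r\ln r\le\hh(\overline M)\le\sigma(\overline M)+r\ln4.\]
\end{lemm}

\begin{proof}
We may assume $r\ge1$. Choose linearly independent $s_1,\dots,s_r\in M$ with $\|s_i\|\le\mathrm e^{-\lambda_i}$. The vectors $\sum a_is_i$, with integers $0\le a_i\le\mathrm e^{\lambda_i}/r$, are distinct and have norm at most $1$. There are at least $\max(\mathrm e^{\lambda_i},1)/r$ choices for $a_i$. This proves the lower bound.

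For $j\in\mathbb Z$, let $N_j$ be the largest cardinality of a subset of $M$ of diameter at most $2^{-j}$, and let $r_j=\dim_{\mathbb Q}\mathcal F^{j\ln2}(\overline M)$. Translate such a subset $B$ so that it contains $0$. It then lies in the ball of radius $2^{-j}$, so $N_j$ is finite. It also lies in the lattice $M\cap\mathcal F^{j\ln2}(\overline M)$ of rank $r_j$, so it meets at most $2^{r_j}$ classes modulo $2M$. For $b\in B$, the map $s\mapsto(s-b)/2$ sends $B\cap(b+2M)$ bijectively onto a subset of $M$ of diameter at most $2^{-j-1}$. Hence
\[N_j\le2^{r_j}N_{j+1}.\]
The unit ball has diameter $2$, and $N_j=1$ for large $j$. Since $\dim_{\mathbb Q}\mathcal F^t(\overline M)$ is non-increasing in $t$, we obtain
\[\hh(\overline M)\le\ln N_{-1}\le(r_{-1}+r_0)\ln2+\sum_{j\ge1}r_j\ln2\le r\ln4+\sigma(\overline M).\qedhere\]
\end{proof}

\section{Upper bound for the arithmetic Hilbert--Samuel function}\label{Sec:arith}

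Let $\mathscr X$ be a projective arithmetic variety of dimension $d+1$ over $\mathcal O_K$. Its generic fibre $X$ is an integral projective scheme of dimension $d$ over $\mathbb Q$. We apply Sections \ref{Sec:exp} and \ref{Sec:geom} to $X$ with $k=\mathbb Q$, fixing $x$ and $z_1,\dots,z_d$ once and for all.

Let $\Lb$ be a hermitian line bundle on $\mathscr X$, and let $L$ be its restriction to $X$. Denote by $\overline E_n$ the lattice $E_n=H^0(\mathscr X,\mathscr L^{\otimes n})$ with the sup norm over $\mathscr X(\mathbb C)$. Then $\hh(\overline E_n)=\hh(\Lb^{\otimes n})$ and $E_n\otimes\mathbb Q=H^0(X,L^{\otimes n})$. The first assertion of Proposition \ref{Pro:powers} gives
\begin{equation}\label{Equ:rank}
\rk_{\mathbb Z}E_n\le\delta\,(n\tau(L)+1)^d\qquad(n\ge1).
\end{equation}

\begin{defi}\label{Def:mu}
We put
\[\mu(\Lb)=\sup\Big(\{0\}\cup\big\{-\tfrac1n\ln\|s\|_{\sup}\;:\;n\ge1,\ s\in E_n\setminus\{0\}\big\}\Big).\]
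In \eqref{Equ:eta} and in Theorem \ref{Thm:minima}, $\mu$ and $\tau$ stand for $\mu(\Lb)$ and $\tau(L)$.
\end{defi}

The following fact is well known, see \cite[\S2]{BC}. We include the argument.

\begin{lemm}
The number $\mu(\Lb)$ is finite.
\end{lemm}

\begin{proof}
Let $h_{\Lb}$ be the absolute height on $X(\overline{\mathbb Q})$ defined by $\Lb$. If $s\in E_n$ does not vanish at a point $y$ defined over a number field $F$, then
\begin{equation}\label{Equ:height}
n\,h_{\Lb}(y)=-\sum_v\frac{[F_v:\mathbb Q_v]}{[F:\mathbb Q]}\ln\|s(y)\|_v\ge-\ln\|s\|_{\sup},
\end{equation}
because $\|s(y)\|_v\le1$ at the finite places $v$ of $F$. The function $h_{\Lb}$ is a Weil height for $L$. Recall that Weil heights are additive and functorial up to bounded functions, and are bounded below for globally generated line bundles \cite[Chapter 2]{BG}.

Choose a finite surjective morphism $f:X\to\mathbb P^d_{\mathbb Q}$, and then $q\ge1$ such that $f^*\mathcal O(q)\otimes L^\vee$ is globally generated. There is a constant $C\ge0$ with $h_{\Lb}\le q\,h\circ f+C$, where $h$ is the standard height on $\mathbb P^d$. So $h_{\Lb}(y)\le C$ whenever $f(y)$ has roots of unity as homogeneous coordinates. These points $y$ are Zariski dense in $X$, so each non-zero $s\in E_n$ is non-zero at one of them. Now \eqref{Equ:height} gives $\mu(\Lb)\le C$.
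\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:minima}]
Recall that $\widehat\epsilon(\Lb)=\delta\mu P_d(\tau)$. Let $u$ be a non-zero effective section of $\Lb^\vee\otimes\Lb'$. Multiplication by $u^n$ is injective on sections of $L^{\otimes n}$. It does not increase the sup norm and does not decrease any $\nu_i$. Hence
\begin{equation}\label{Equ:mono}
\mu(\Lb)\le\mu(\Lb'),\qquad\tau(L)\le\tau(L'),\qquad\vol(\mathscr L_K)\le\vol(\mathscr L'_K).
\end{equation}
The definitions also give
\begin{equation}\label{Equ:homog}
\mu(\Lb^{\otimes n})\le n\mu(\Lb),\qquad\tau(L^{\otimes n})\le n\tau(L).
\end{equation}
These inequalities prove (a) and (c).

We turn to (b). The sup norm is submultiplicative, so
\[\mathcal F^t(\overline E_1)^{n+1}\subset\mathcal F^{(n+1)t}(\overline E_{n+1}).\]
Proposition \ref{Pro:powers} applies to every space $\mathcal F^t(\overline E_1)$ with the same value $a=\tau$. Therefore
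\[\dim_{\mathbb Q}\mathcal F^{(n+1)t}(\overline E_{n+1})\ge n^d\big(\dim_{\mathbb Q}\mathcal F^t(\overline E_1)-\delta P_d(\tau)\big).\]
Integrate over $t\in[0,\mu]$. As $\mathcal F^t(\overline E_1)=0$ for $t>\mu$, we find
\[\frac{\sigma(\overline E_{n+1})}{n+1}\ge n^d\big(\sigma(\overline E_1)-\widehat\epsilon(\Lb)\big).\]
By \eqref{Equ:rank} and the lower bound of Lemma \ref{Lem:lattice}, it follows that
\[\hh(\Lb^{\otimes(n+1)})\ge(n+1)n^d\big(\sigma(\overline E_1)-\widehat\epsilon(\Lb)\big)-O(n^d\ln n).\]
Dividing by $(n+1)^{d+1}$ and taking the upper limit gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We have $\widehat\eta(\Lb)=\widehat\epsilon(\Lb)+\delta(\tau+1)^d\ln4$. Assertions (a) and (c) follow from \eqref{Equ:mono} and \eqref{Equ:homog}. The upper bound of Lemma \ref{Lem:lattice}, inequality \eqref{Equ:rank} and Theorem \ref{Thm:minima}(b) give
\[\hh(\Lb)\le\sigma(\overline E_1)+\delta(\tau+1)^d\ln4\le\frac{\hvol(\Lb)}{(d+1)!}+\widehat\eta(\Lb),\]
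which is (b).

The function $v\mapsto v\ln(1+v)$ is non-negative and increasing on $[0,+\infty)$. By \eqref{Equ:mono}, $\widehat\varepsilon$ therefore inherits (a) and (b). Finally, put $v=\vol(\mathscr L_K)$, so that\footnote{This is the homogeneity of the volume \cite[Proposition 2.2.35]{Laz}. Over any field, write $L=\mathcal O(D_1-D_2)$ with effective Cartier divisors $D_1$ and $D_2$. Restricting $L^{\otimes m}(D_1)=L^{\otimes(m+1)}(D_2)$ to $D_1$ and to $D_2$ gives $h^0(L^{\otimes(m+1)})-h^0(L^{\otimes m})=O(m^{d-1})$. So the upper limit defining the volume can be taken along the multiples of $n$.} $\vol(\mathscr L_K^{\otimes n})=n^dv$. Then \eqref{Equ:chen} follows from (c) and from
\[\frac{n^dv\ln(1+n^dv)}{d!}=\frac{v}{(d-1)!}\,n^d\ln n+O(n^d).\qedhere\]
\end{proof}

\begin{rema}\label{Rem:bir}
When $L$ is big, $\tau$ and $\mu$ are unchanged by pull-back along a birational morphism $p:\mathscr X'\to\mathscr X$ of projective arithmetic varieties. Here $\nu$ is extended to the common function field by \eqref{Equ:add}. Pulling back sections shows that neither invariant decreases. Conversely, let $\mathcal I\ne0$ be the annihilator of $p_*\mathcal O_{\mathscr X'}/\mathcal O_{\mathscr X}$. Some power of $L$ is the product of an ample and an effective line bundle, so $\mathcal I\otimes\mathscr L^{\otimes q}$ has a non-zero section $u$ for some $q\ge1$. If $s$ is a non-zero section of $p^*\mathscr L^{\otimes n}$, then $us^m\in E_{q+nm}$ for all $m\ge1$. Letting $m\to+\infty$ gives $\nu_i(s)\le n\tau(L)$ and $-\ln\|s\|_{\sup}\le n\mu(\Lb)$.
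\end{rema}

\begin{rema}\label{Rem:sharp}
Take $\mathscr X=(\mathbb P^1_{\mathbb Z})^d$ and $\mathscr L=\mathcal O(a,\dots,a)$ with $a\ge1$. Let $x$ be the origin and let the $z_i$ be the affine coordinates. Then $\delta=1$, $\tau=a$, $h^0(L)=(a+1)^d$ and $\vol(L)/d!=a^d$. So equality holds in Theorem \ref{Thm:geom}(b).

Now give $\mathscr L$ its canonical metric multiplied by $\mathrm e^{-c}$, where $c>0$. The norm of a polynomial in $E_n$ is $\mathrm e^{-nc}$ times its maximum modulus on the unit torus. This maximum is at least $1$ for a non-zero integral polynomial, and equals $1$ for a monomial. All the logarithmic minima of $\overline E_n$ are thus equal to $nc$, so $\mu=c$ and $\sigma(\overline E_n)=nc(na+1)^d$. Lemma \ref{Lem:lattice} gives $\hvol(\Lb)/(d+1)!=ca^d$, and equality holds in Theorem \ref{Thm:minima}(b).
\end{rema}

\end{document}
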